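\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}

\title{Ultra-log-concavity of degree-constrained subgraph counts\\
and negative association in competing urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner conjectured that the spanning subgraphs of a graph with degrees in
prescribed intervals, counted by their number of edges, give a log-concave
sequence. We prove this for every graph, in the sharp form of Newton's
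inequalities and with arbitrary log-concave weights on the degrees. The
unimodality conjecture of Akbari and Oboudi for edge covers is a special
case. A pair of subgraphs is encoded by signs on its symmetric difference,
and the vertex weights are split into height intervals. A reflection
inequality, whose center is controlled by the endpoint sums of these
intervals, is then proved by induction. It compares subgraphs of
consecutive sizes and yields log-concavity. A coupling at consecutive
loads in a bipartite form of the same model answers a question of Kahn and
Neiman. The loads of competing urns remain negatively associated when they
are conditioned to lie in intervals, even if the balls have different
distributions.
\end{abstract}

\noindent\textit{Keywords:} Log-concavity; graph factors; edge covers;
monotone coupling; negative association; balls and bins.

\noindent\textit{MSC 2020:} 05A20 (primary), 05C70, 05C31, 60C05, 60E15.

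\section{Introduction}\label{sec:introduction}

Let \(G=(V,E)\) be a finite graph with \(N\) edges. Loops and parallel
edges are allowed, and a loop has two ends at its vertex. For
\(S\subseteq E\), write \(d_S(v)\) for the number of ends of edges of
\(S\) at \(v\). Given integer functions \(f,g\) on \(V\), an
\((f,g)\)-factor is a set \(S\) with \(f(v)\le d_S(v)\le g(v)\) at every
vertex. Let \(a_k=a_k(G;f,g)\) count the \((f,g)\)-factors with \(k\) edges.

A nonnegative sequence \(x\) is log-concave if \(x_k^2\ge x_{k-1}x_{k+1}\)
throughout. It has no internal zeros if its support is an interval, and
the two properties together imply unimodality. Wagner \cite{wagner}
conjectured that \((a_k)\) is log-concave for all \(G,f,g\). When \(f=1\)
and there is no upper bound, the factors are the edge covers of \(G\).
Akbari and Oboudi \cite{akbari-oboudi} conjectured that their numbers are
unimodal.

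\begin{theorem}\label{thm:main}
For every graph \(G\) with \(N\) edges and all \(f,g\), the sequence
\(a_0,\ldots,a_N\) has no internal zeros and satisfies
\begin{equation}\label{eq:newton}
 a_k^2\ \ge\ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{N-k}\Bigr)a_{k-1}a_{k+1}
 \qquad(1\le k\le N-1).
\end{equation}
\end{theorem}

Both conjectures follow. The inequalities \eqref{eq:newton} say that
\(a_k/\binom Nk\) is log-concave, a property called ultra-log-concavity.
This quotient is the probability that a uniformly chosen set of \(k\)
edges obeys the degree bounds. Equality holds when the bounds impose no
restriction, so the constant cannot be improved.
Theorem~\ref{thm:weighted} allows edge weights and replaces each degree
interval by any log-concave weight.

For matchings, Heilmann and Lieb \cite{heilmann-lieb} proved that
\(\sum_k a_kz^k\) has only real zeros, which implies \eqref{eq:newton}.
Krattenthaler \cite{krattenthaler} proved log-concavity for matchings by
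switching alternating paths. Wagner \cite{wagner} extended the theorem on
real zeros to \(g\le f+1\). For wider intervals the zeros need not be
real. Regions free of zeros were found by Ruelle \cite{ruelle} for maximum
degree two, by Wagner for more general constraints, and by Csikv\'ari and
Oboudi \cite{csikvari-oboudi} for edge covers. If \(G\) is bipartite,
\eqref{eq:newton} can be deduced from the theory of Lorentzian polynomials
of Br\"and\'en and Huh \cite{branden-huh}, starting with the product of
the linear forms \(x_u+y_v\) over the edges \(uv\). That deduction
complements the degrees on one side, so it does not apply in the presence
of odd cycles. Theorem~\ref{thm:main} places no condition on the graph or
on the widths of the intervals.

Our second result concerns random subgraphs of a bipartite graph. Finitely
many balls are dropped independently into finitely many urns, and ball
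\(i\) lands in urn \(j\) with probability \(p_{ij}\). Let \(B_j\) be the
load of urn \(j\), that is, the number of balls in it. A random vector is
negatively associated if \(\Cov(\Phi,\Psi)\le0\) whenever \(\Phi\) and
\(\Psi\) are nondecreasing functions of disjoint sets of coordinates.
Dubhashi and Ranjan \cite{dubhashi-ranjan} proved that the loads have this
property. Kahn and Neiman \cite{kahn-neiman-urns} considered the
indicators of \(B_j\ge t_j\), and more generally the variables that record
which of several consecutive intervals contains \(B_j\). For identically
distributed balls they showed that these variables stay negatively
associated after any of their values are fixed. They asked whether the
same holds for nonidentical balls.

\begin{theorem}\label{thm:urns}
Let the probabilities \(p_{ij}\) be arbitrary, and choose an interval of
integers for each urn. Suppose that with positive probability every load
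lies in its interval. Conditionally on this event, the loads are
negatively associated.
\end{theorem}

Each variable of Kahn and Neiman is a nondecreasing function of one load,
and fixing its value confines that load to an interval. Their question
therefore has a positive answer.

A small example shows the difficulty in Theorem~\ref{thm:main}. Take a
star with four edges, require the center to have degree \(1\), \(2\) or
\(3\), and leave the other vertices free. Then
\[
 \sum_k a_kz^k=4z+6z^2+4z^3=4z(1+z)^2-2z^2 .
\]
This polynomial has nonreal zeros. It also counts the ordered partitions
of the edge set into two factors, by the size of the first. A
decomposition into switchable alternating paths would make it a
nonnegative combination of the polynomials \(z^i(1+z)^{4-2i}\), and the
coefficient \(-2\) rules that out.

We instead compare consecutive sizes, as Zhang and Zhang \cite{zhang-zhang}
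did for subword counts in compositions. They prove a comparison between
consecutive weight bounds and the log-concavity of the counts in a single
induction, closed by an identity for appending one part. They also split
unimodal sequences into height intervals and derive reflection
inequalities from the endpoint sums. Our argument has a similar step: a pair of subgraphs becomes a
signing of its symmetric difference, and the height intervals at the
vertices become symmetric windows for the signed degrees. Fixing the sign
of an edge moves two windows off center. Theorem~\ref{thm:reflection}
bounds the effect of such displacements on the distribution of the total
sign. It contains both the comparison of consecutive sizes
(Theorem~\ref{thm:sizes}) and a termwise form of log-concavity
(Corollary~\ref{cor:balanced}).

Three steps draw on other work. The passage from the termwise
inequality to \eqref{eq:newton} is the antipodal pairs argument of Kahn
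and Neiman \cite{kahn-neiman-app}. The coupling in
Theorem~\ref{thm:loads} follows the recursion that Chen and Gu
\cite{chen-gu} introduced for sampling \(b\)-matchings. What we add there
is that the discrepancy always has the same sign at the urns. Negative
association then follows by the induction of Feder and Mihail
\cite{feder-mihail}. We give full proofs of all three steps.

\section{Preliminaries and pairs of subgraphs}\label{sec:preliminaries}

A \emph{vertex weight} is a log-concave sequence
\(\varphi(0),\varphi(1),\ldots\) of nonnegative numbers with no internal
zeros. The indicator of an interval is a vertex weight. If \(\varphi\) is
a vertex weight, then so are its shift \(t\mapsto\varphi(t+1)\) and its
product with the indicator of an interval. We have
\begin{equation}\label{eq:ratio}
 \varphi(i)\varphi(j+1)\le\varphi(i+1)\varphi(j)\qquad(0\le i\le j).
\end{equation}
Indeed, if the left side is positive, then all terms from \(i\) to \(j+1\)
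are positive, and their consecutive ratios are nonincreasing.

Fix vertex weights \(\varphi_v\) for \(v\in V\) and numbers
\(\lambda_e>0\) for \(e\in E\). Put
\begin{equation}\label{eq:model}
 w(S)=\prod_{e\in S}\lambda_e\prod_{v\in V}\varphi_v\bigl(d_S(v)\bigr),
 \qquad Z_k=\sum_{|S|=k}w(S).
\end{equation}
With \(\lambda_e=1\) and \(\varphi_v\) the indicator of \([f(v),g(v)]\),
we recover \(Z_k=a_k\).

Let \(H\) be a graph with \(n\) edges and degrees \(d_v\). A
\emph{signing} \(\sigma\) gives each edge a sign \(\sigma_e\in\{+1,-1\}\).
Its total is \(M=\sum_e\sigma_e\). Its signed degree \(D_v\) is the sum of
the signs over all edge ends at \(v\). Thus \(H\) has \((n+M)/2\) positive
edges, and \(v\) has \((d_v+D_v)/2\) positive ends and \((d_v-D_v)/2\)
negative ends.

A \emph{window} at \(v\) is a set
\[
 I_v=\{l_v,l_v+2,\ldots,u_v\},\qquad l_v\le u_v,\qquad
 l_v\equiv u_v\equiv d_v\pmod 2 .
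\]
It need not be contained in \([-d_v,d_v]\). Its center
\(c_v=(l_v+u_v)/2\) is an integer. For a system \(I=(I_v)\) of windows, let
\[
 T_I(m)=\#\{\sigma: M=m\text{ and }D_v\in I_v\text{ for every }v\},
 \qquad \beta(I)=\sum_v\max(c_v,0).
\]
The system is \emph{balanced} if every center is zero.

Fix disjoint sets \(J,F\subseteq E\) and take \(H=(V,F)\). The ordered
pairs \((S,S')\) with intersection \(J\) and symmetric difference \(F\)
correspond bijectively to the signings of \(H\), the positive edges being
those in \(S\). Under this correspondence,
\begin{equation}\label{eq:pair}
 |S|-|S'|=M,\qquad
 d_S(v)=d_J(v)+\frac{d_v+D_v}2,\qquad
 d_{S'}(v)=d_J(v)+\frac{d_v-D_v}2 .
\end{equation}

\begin{lemma}[Height intervals of a pair]\label{lem:pairs}
For fixed \(J,F\) there are finitely many balanced systems \(I\) on \(H\),
and coefficients \(\alpha_I\ge0\), such that every corresponding pair
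satisfies
\[
 w(S)w(S')=\sum_I\alpha_I\,\one\{D_v\in I_v\text{ for every }v\}.
\]
\end{lemma}
\begin{proof}
The edge weights contribute
\(\prod_{e\in J}\lambda_e^2\prod_{e\in F}\lambda_e\), which does not
depend on the signing. By \eqref{eq:pair}, a vertex \(v\) contributes
\(h_v(D_v)\), where
\[
 h_v(D)=\varphi_v\Bigl(d_J(v)+\frac{d_v+D}2\Bigr)
        \varphi_v\Bigl(d_J(v)+\frac{d_v-D}2\Bigr)
 \qquad(D=-d_v,-d_v+2,\ldots,d_v).
\]
This function is even, and \eqref{eq:ratio} gives \(h_v(D+2)\le h_v(D)\)
for \(0\le D\le d_v-2\). Setting \(h_v(d_v+2)=0\), we obtain
\[
 h_v(D)=\sum_t\bigl(h_v(t)-h_v(t+2)\bigr)\one\{|D|\le t\},
\]
where \(0\le t\le d_v\) and \(t\equiv d_v\pmod2\). The coefficients are
nonnegative. Multiply these expansions over all vertices.
\end{proof}

The next inequality is the averaging step of Kahn and Neiman
\cite{kahn-neiman-app}.

\begin{lemma}[Averaging over sets of one size]\label{lem:average}
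Let \(x\) be a real function on the \(k\)-element subsets of an
\(N\)-element set. Then
\[
 \sum_{S,S'}\frac{x(S)x(S')}{1+|S\setminus S'|}
 \ \ge\ \frac{N+1}{(k+1)(N-k+1)}\Bigl(\sum_Sx(S)\Bigr)^2 .
\]
\end{lemma}
\begin{proof}
Let \(K\) be the symmetric matrix with entries
\(1/(1+|S\setminus S'|)\). The binomial theorem gives
\[
 K(S,S')=\int_0^1t^{\,k-|S\cap S'|}\,dt
 =\sum_{R\subseteq S\cap S'}\int_0^1t^{\,k-|R|}(1-t)^{|R|}\,dt .
\]
Hence \(K\) is a nonnegative combination of the rank-one matrices
\(\one\{R\subseteq S\}\one\{R\subseteq S'\}\), and it is positive
semidefinite. By Vandermonde's identity, every row has sum
\[
 \rho=\sum_j\frac1{j+1}\binom kj\binom{N-k}j
 =\frac1{k+1}\sum_j\binom{k+1}{k-j}\binom{N-k}j
 =\frac1{k+1}\binom{N+1}k .
\]
Write \(x\) as a constant function plus a function with sum zero. The
cross terms in the quadratic form vanish because the row sums are equal.
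The second function contributes a nonnegative amount. The constant
function contributes \(\rho\,(\sum_Sx(S))^2/\binom Nk\), which is the
stated bound.
\end{proof}

\section{A reflection inequality for signed edges}\label{sec:reflection}

A balanced system has \(T_I(m)=T_I(-m)\), as one sees by reversing all
signs. An induction on the edges cannot stay among balanced systems,
because fixing a sign translates two windows. We show that only the
windows with positive center can move the distribution of \(M\) to the
right, and that they move it by at most \(\beta(I)\).

For an edge \(e\) and a sign \(\varepsilon\), let \(I^{e,\varepsilon}\) be
the system on \(H-e\) obtained by translating the window at each end of
\(e\) by \(-\varepsilon\). For a loop, the one window is translated twice.
The parity conditions are preserved. Among the signings counted by
\(T_I(m)\), the number with \(\sigma_e=\varepsilon\) is
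\(T_{I^{e,\varepsilon}}(m-\varepsilon)\).

\begin{theorem}[Reflection about the positive centers]\label{thm:reflection}
Let \(I\) be a system of windows on a graph with \(n\) edges. If
\(m\equiv m'\equiv n\pmod2\), then
\begin{equation}\label{eq:reflection}
 T_I(m)\le T_I(m')\qquad\text{whenever }m>m'\text{ and }m+m'\ge2\beta(I).
\end{equation}
\end{theorem}
\begin{proof}
We induct on \(n\), and for fixed \(n\) on \(\sum_v|I_v|\). Empty sums are
zero below, so the argument includes the initial cases. Fix \(m,m'\) as in
the statement.

Suppose first that some vertex \(v\) has \(c_v>0\). Then \(c_v\ge1\) and
\(d_v+u_v>0\). For \(s\in I_v\) with \(s<u_v\), let \(I[s]\) be obtained
from \(I\) by replacing \(I_v\) with \(\{l_v,l_v+2,\ldots,s\}\). For every
integer \(r\),
\begin{equation}\label{eq:positive}
 \frac{d_v+u_v}2\,T_I(r)
 =\sum_{e\text{ at }v}T_{I^{e,+}}(r-1)
  +\sum_{\substack{s\in I_v\\ s<u_v}}T_{I[s]}(r),
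\end{equation}
where the first sum lists an edge once for each of its ends at \(v\).
Indeed, a signing counted by \(T_I(r)\) occurs \((d_v+D_v)/2\) times in
the first sum and \((u_v-D_v)/2\) times in the second. No other signing
occurs.

In passing to \(I^{e,+}\), no center increases and the positive center
\(c_v\) decreases by at least one. Thus
\(\beta(I^{e,+})\le\beta(I)-1\), and
\[
 (m-1)+(m'-1)\ge2\beta(I^{e,+}).
\]
The graph has one edge fewer, so
\(T_{I^{e,+}}(m-1)\le T_{I^{e,+}}(m'-1)\) by induction. The system
\(I[s]\) has a shorter window at \(v\) and satisfies
\(\beta(I[s])\le\beta(I)\). Hence \(T_{I[s]}(m)\le T_{I[s]}(m')\).
Comparing \eqref{eq:positive} at \(r=m\) and \(r=m'\) proves
\eqref{eq:reflection} in this case.

Suppose next that no center is positive and that \(c_v<0\) for some \(v\).
Here \(\beta(I)=0\). If \(l_v<u_v\), split \(I_v\) into \(\{l_v\}\) and
\(\{l_v+2,\ldots,u_v\}\). The two centers are \(l_v<0\) and
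\(c_v+1\le0\). Both resulting systems have \(\beta=0\) and a shorter
window at \(v\), so we may add their inequalities. If \(l_v=u_v\), every
signing counted by \(T_I\) has exactly \((d_v-l_v)/2>0\) negative ends at
\(v\). Therefore
\begin{equation}\label{eq:negative}
 \frac{d_v-l_v}2\,T_I(r)=\sum_{e\text{ at }v}T_{I^{e,-}}(r+1).
\end{equation}
If \(e\) is not a loop, the new center at \(v\) is \(l_v+1\le0\) and the
new center at the other end is at most one. If \(e\) is a loop, the new
center at \(v\) is \(l_v+2\le1\). Either way,
\[
 2\beta(I^{e,-})\le2\le(m+1)+(m'+1).
\]
The induction hypothesis applies to each term of \eqref{eq:negative} and
gives \eqref{eq:reflection}.

Finally, suppose that \(I\) is balanced. If \(m+m'=0\), reversing all
signs gives equality. Otherwise \(m+m'\ge2\), since this sum is even.
Counting signings with a marked positive edge gives
\begin{equation}\label{eq:append}
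 \frac{n+r}2\,T_I(r)=\sum_{e}T_{I^{e,+}}(r-1).
\end{equation}
Each system on the right has \(\beta=0\), and \((m-1)+(m'-1)\ge0\). By
induction,
\begin{equation}\label{eq:strong}
 (n+m)T_I(m)\le(n+m')T_I(m').
\end{equation}
The right side is at most \((n+m)T_I(m')\). Since \(m>0\), we may divide
by \(n+m\), and the induction is complete.
\end{proof}

\begin{corollary}[Balanced windows]\label{cor:balanced}
For a balanced system on a graph with \(n\) edges,
\(T_I(m)\le T_I(m-2)\) whenever \(m\ge2\) and \(m\equiv n\pmod2\). If
\(n=2j\), then
\begin{equation}\label{eq:antipodal}
 T_I(2)\le\frac j{j+1}\,T_I(0).
\end{equation}
\end{corollary}
\begin{proof}
The first assertion is \eqref{eq:reflection} with \(m'=m-2\). The second
is \eqref{eq:strong} with \(m=2\) and \(m'=0\).
\end{proof}

\section{Couplings at consecutive sizes and loads}\label{sec:couplings}

Identity \eqref{eq:append} reduces \eqref{eq:antipodal} to the inequality
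\(T_I(1)\le T_I(-1)\) for systems with no positive center. We first record
what this inequality says about random subgraphs. When \(Z_k>0\), let
\(S_k\) be a random \(k\)-element subset of \(E\) with law \(w(S)/Z_k\).

\begin{theorem}[Adjacent sizes]\label{thm:sizes}
Suppose \(Z_k,Z_{k+1}>0\). For any integers \(t_v\), \(v\in V\),
\[
 \Prb\bigl(d_{S_{k+1}}(v)\le t_v\text{ for every }v\bigr)
 \le\Prb\bigl(d_{S_k}(v)\le t_v\text{ for every }v\bigr).
\]
In particular, for each fixed vertex there is a coupling of \(S_k\) and
\(S_{k+1}\) in which its degree does not decrease.
\end{theorem}
\begin{proof}
Let \(Z_k^t\) be the part of \(Z_k\) coming from sets that obey all the
bounds \(t_v\). We must show that \(Z^t_{k+1}Z_k\le Z^t_kZ_{k+1}\). Expand
both sides over pairs \((S,S')\), with the bounds imposed on \(S\), and
group the pairs by \(J,F\). The left side collects the signings with
\(M=1\), and the right side those with \(M=-1\).

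By \eqref{eq:pair}, the bounds on \(S\) are upper bounds on the signed
degrees. Imposing them on a balanced system from Lemma~\ref{lem:pairs}
either empties a window or leaves a system with \(\beta=0\).
Theorem~\ref{thm:reflection} compares the two contributions. For the last
assertion, bound only the chosen vertex and sample its two degrees at a
common quantile.
\end{proof}

We turn to urns. An \emph{urn system} consists of numbers \(p_{ij}\ge0\)
and a vertex weight \(\varphi_j\) for each urn. An assignment \(\tau\) of
the balls to the urns, with load vector \(B\), has weight
\begin{equation}\label{eq:urn-weight}
 \prod_ip_{i\tau(i)}\prod_j\varphi_j(B_j).
\end{equation}
The system is \emph{feasible} if some assignment has positive weight. We
then choose \(\tau\) with probability proportional to
\eqref{eq:urn-weight}. This is the model \eqref{eq:model} on a bipartite
graph in which every ball must have degree one.

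Write \(\varphi^j\) for the weights obtained by replacing \(\varphi_j(t)\)
with \(\varphi_j(t+1)\). They describe the same urns with one extra ball
already placed in urn \(j\). Let \(\mathbf e_j\) be the \(j\)th unit
vector. The choice of the ball in the next proof is the step taken from
Chen and Gu \cite{chen-gu}.

\begin{theorem}[Adjacent loads]\label{thm:loads}
Suppose that the systems \((p,\varphi)\) and \((p,\varphi^j)\) are
feasible. Their load vectors \(B\) and \(B'\) admit a coupling with
\[
 B\le B'+\mathbf e_j
\]
in every coordinate.
\end{theorem}
\begin{proof}
Induct on the number of positive entries of \(p\), for all \(\varphi\) and
\(j\) at once. If \(p_{ij}=0\) for every ball, then urn \(j\) stays empty
in both systems. The two laws coincide, and we take \(B=B'\).

Otherwise let \(c_t\) be the total weight of the assignments with
\(B_j=t\), omitting the factor \(\varphi_j\). The laws of \(B_j\) and
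\(B'_j\) are proportional to \(c_t\varphi_j(t)\) and
\(c_t\varphi_j(t+1)\). Up to a positive factor, \(\Ex B_j-\Ex B'_j\) equals
\[
 \sum_{s<t}(t-s)\,c_sc_t
 \bigl(\varphi_j(t)\varphi_j(s+1)-\varphi_j(s)\varphi_j(t+1)\bigr),
\]
which is nonnegative by \eqref{eq:ratio}. Denote the two random
assignments by \(\tau\) and \(\tau'\). Summing over the balls, we find a
ball \(i\) with \(p_{ij}>0\) and
\[
 \Prb\bigl(\tau'(i)=j\bigr)\le\Prb\bigl(\tau(i)=j\bigr).
\]
Couple these two events so that the first implies the second. It remains
to couple the conditional laws for each outcome of positive probability.
All the systems that arise in this way are feasible.

If neither assignment sends \(i\) to \(j\), set \(p_{ij}=0\) and apply the
induction hypothesis. If both do, delete ball \(i\). The remaining balls
follow the weights \(\varphi^j\) and \((\varphi^j)^j\). Apply the
induction hypothesis to their loads and add \(\mathbf e_j\) to both sides.

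In the last case \(\tau(i)=j\) and \(\tau'(i)\ne j\). Sample the urn
\(h=\tau'(i)\) from its conditional law and delete ball \(i\). The
remaining balls follow the weights \(\varphi^j\) in the first system and
\((\varphi^j)^h\) in the second. By induction, their loads \(C,C'\) can be
coupled with \(C\le C'+\mathbf e_h\). Then
\[
 B=C+\mathbf e_j\le C'+\mathbf e_h+\mathbf e_j=B'+\mathbf e_j .\qedhere
\]
\end{proof}

\begin{corollary}[Conditioning on one load]\label{cor:regression}
In a feasible urn system, let \(\Phi\) be a nondecreasing function of the
loads other than \(B_j\). Then \(\Ex[\Phi\mid B_j=t]\) is nonincreasing in
\(t\) on the support of \(B_j\). Consequently \(\Cov(\Phi,\psi(B_j))\le0\)
for every nondecreasing function \(\psi\).
\end{corollary}
\begin{proof}
We first check that the support of \(B_j\) is an interval. Let
\(\tau,\tau'\) have positive weight, with \(B_j(\tau)>B_j(\tau')\). Draw
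an arc from \(\tau(i)\) to \(\tau'(i)\) for each ball. At any urn \(h\),
the outdegree minus the indegree is \(B_h(\tau)-B_h(\tau')\). No arc
leaves the set of urns reachable from \(j\), so these differences have
nonpositive sum over that set. Thus there is a directed path from \(j\) to
an urn \(h\) with \(B_h(\tau)<B_h(\tau')\).

Starting from \(\tau\), move the balls on this path to their positions in
\(\tau'\). The load vector changes by \(\mathbf e_h-\mathbf e_j\), and
every load stays between its values under \(\tau\) and \(\tau'\). The
vertex weights have no internal zeros, so the new assignment has positive
weight. Its load at \(j\) is \(B_j(\tau)-1\), as required.

Now let \(t\) and \(t+1\) lie in the support. Conditioning on \(B_j=t+1\)
amounts to replacing \(\varphi_j\) by the indicator of \(\{t+1\}\). The
shift of this weight is the indicator of \(\{t\}\). By
Theorem~\ref{thm:loads}, the two conditional laws can be coupled so that
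each of the other loads is at least as large when \(B_j=t\). This proves
the first assertion. The second follows because a nonincreasing and a
nondecreasing function of one random variable have nonpositive covariance.
\end{proof}

\section{Ultra-log-concavity and negative association}\label{sec:conclusion}

We now sum the termwise inequalities of Corollary~\ref{cor:balanced} over
all intersections and symmetric differences.

\begin{theorem}[Weighted subgraph counts]\label{thm:weighted}
For any graph with \(N\) edges, any positive edge weights and any vertex
weights, the sequence \(Z_0,\ldots,Z_N\) in \eqref{eq:model} has no
internal zeros and satisfies
\[
 Z_{k-1}Z_{k+1}\le\frac{k(N-k)}{(k+1)(N-k+1)}\,Z_k^2
 \qquad(1\le k\le N-1).
\]
\end{theorem}
\begin{proof}
Let \(r\ge s+2\). Group the pairs \((S,S')\) with \(|S|+|S'|=r+s\) by
their intersection \(J\) and symmetric difference \(F\). By
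Lemma~\ref{lem:pairs}, one group contributes
\[
 \sum_I\alpha_IT_I(r-s)\quad\text{to }Z_rZ_s,\qquad
 \sum_I\alpha_IT_I(r-s-2)\quad\text{to }Z_{r-1}Z_{s+1}.
\]
Corollary~\ref{cor:balanced} gives \(Z_rZ_s\le Z_{r-1}Z_{s+1}\). If
\(Z_r\) and \(Z_s\) are positive, then so is \(Z_{r-1}\). Repeating this
step shows that there are no internal zeros.

Take \(r=k+1\) and \(s=k-1\). Each group then has \(|F|=2j\) for some
\(j\), and its pairs of \(k\)-element sets satisfy \(|S\setminus S'|=j\).
Apply \eqref{eq:antipodal} in every group and add the results. This gives
\[
 Z_{k+1}Z_{k-1}
 \le\sum_{|S|=|S'|=k}\frac{|S\setminus S'|}{1+|S\setminus S'|}\,w(S)w(S')
 =Z_k^2-\sum_{|S|=|S'|=k}\frac{w(S)w(S')}{1+|S\setminus S'|}.
\]
By Lemma~\ref{lem:average}, the right side is at most
\[
 \Bigl(1-\frac{N+1}{(k+1)(N-k+1)}\Bigr)Z_k^2
 =\frac{k(N-k)}{(k+1)(N-k+1)}\,Z_k^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
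Apply Theorem~\ref{thm:weighted} with all edge weights equal to one and
with \(\varphi_v\) the indicator of \([f(v),g(v)]\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urns}]
The conditional law in the theorem is that of an urn system whose vertex
weights are indicators of intervals. We prove negative association for
every feasible urn system, by induction on the number of load vectors with
positive probability.

Let \(\Phi\) be a nondecreasing function of the loads in a set \(U\) of
urns, and let \(\Psi\) be a nondecreasing function of the other loads. If
all loads in \(U\) are constant, the covariance is zero. Assume that some
load in \(U\) is not constant. The sum of all loads is the number of
balls, so Corollary~\ref{cor:regression} gives
\[
 \sum_{j\in U}\Cov(\Phi,B_j)=-\sum_{j\notin U}\Cov(\Phi,B_j)\ge0 .
\]
Hence \(\Cov(\Phi,B_j)\ge0\) for some \(j\in U\) with \(B_j\) not
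constant. Since \(B_j=\sum_{t\ge1}\one\{B_j\ge t\}\), there is an event
\(A=\{B_j\ge t\}\) with
\[
 0<\Prb(A)<1,\qquad\Cov(\Phi,\one_A)\ge0 .
\]
The function \(\Psi\) does not involve \(B_j\), so
Corollary~\ref{cor:regression} also gives \(\Cov(\Psi,\one_A)\le0\).
Conditioning on whether \(A\) occurs, we have
\[
 \Cov(\Phi,\Psi)=\Prb(A)\Cov(\Phi,\Psi\mid A)
 +\Prb(A^c)\Cov(\Phi,\Psi\mid A^c)
 +\frac{\Cov(\Phi,\one_A)\Cov(\Psi,\one_A)}{\Prb(A)\Prb(A^c)} .
\]
The last term is nonpositive. Conditioning on \(A\) or on \(A^c\)
multiplies \(\varphi_j\) by the indicator of an interval. Each conditional
law therefore comes from a feasible urn system with fewer load vectors. By
induction the first two terms are nonpositive as well.
\end{proof}

\section*{Statements and Declarations}

\noindent\textbf{Data and code availability.} No data or computer
calculations are used.

\noindent\textbf{Sources.} The proofs do not depend on any cited result.
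The references other than \cite{zhang-zhang}, including the attributions
of the two conjectures and of the question on urns, are given from memory
and without statement numbers. We know of no earlier proof of
Theorem~\ref{thm:main} for general graphs or of Theorem~\ref{thm:urns} for
nonidentical balls, but we have not been able to check the most recent
preprints on these two problems.

\end{document}
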